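\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Hp}{\mathcal H_+}
\newcommand{\one}{\mathbf 1}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\eps}{\varepsilon}

\usepackage[hidelinks]{hyperref}
\title{Sharp Thresholds for Exponential Moments of Brownian Integrals with Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a Brownian double integral over a window of length $h$, with a state-dependent coefficient $a$, and its exponential moment of order $1/h$. Dolinsky found the logarithmic asymptotics for nonnegative Lipschitz $a$ with $\sup a\ne1/2$ and left the critical case open. We settle the critical case and remove the sign condition. His formula holds for every uniformly continuous $a$ with $\sup a\le1/2$ and $\inf a>-c_*$, where $c_*=2.3016\ldots$ is determined by the minimum of $\sin z/z$. Beyond either threshold the limit is infinite, and at $\inf a=-c_*$ the formula can fail even for a deterministic Lipschitz coefficient. As an application, we obtain the exponential error of delayed delta hedging for payoffs that need be neither convex nor smooth.
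\end{abstract}

\section{Introduction}
Let $W$ be a standard Brownian motion on $(\Omega,\mathcal F,\Pp)$, regarded as the price of an asset. For a Borel payoff $f$ of polynomial growth, put $u(t,x):=\E[f(x+W_{1-t})]$. The claim $f(W_1)$ is replicated from the capital $u(0,0)$ by holding $u_x(t,W_t)$ shares. An investor who sees prices with a lag $h>0$ can use instead the position computed at time $\tau_h(t):=(t-h)^+$. Under risk aversion $1/h$, the certainty equivalent of the resulting loss is
\begin{equation}\label{eq:cost}
\mathcal C_h(f):=h\log\E\exp\left\{\frac1h\left(f(W_1)-\int_0^1u_x\bigl(\tau_h(t),W_{\tau_h(t)}\bigr)\,dW_t\right)\right\}.
\end{equation}
By It\^o's formula the loss equals $u(0,0)+N_h(u_{xx})$, where
\[
N_h(a):=\int_0^1\int_{\tau_h(t)}^ta(s,W_s)\,dW_s\,dW_t .
\]

Dolinsky \cite[Theorem~3.1]{Dol} proved that, if $a$ is nonnegative and globally Lipschitz with $\sup a<1/2$, then
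\begin{equation}\label{eq:limit}
\lim_{h\downarrow0}h\log\E\left[e^{N_h(a)/h}\right]=\int_0^1\sup_{x\in\R}\Psi(a(t,x))\,dt ,
\end{equation}
with $\Psi$ as in \eqref{eq:Psi} below. For nonnegative Lipschitz $a$ with $\sup a>1/2$ he showed that the limit is infinite. The case $\sup a=1/2$ is left open in \cite{Dol}, even for deterministic coefficients, and the application to \eqref{eq:cost} is limited to convex $C^4$ payoffs.

We prove \eqref{eq:limit} for all uniformly continuous coefficients, of either sign, with
\[
\inf a>-c_*\quad\text{and}\quad\sup a\le\tfrac12,
\qquad\text{where}\quad c_*:=\frac1{2\,|\min_z(\sin z/z)|}.
\]
This range cannot be enlarged. The limit is infinite when $a$ takes a value outside $[-c_*,1/2]$, and \eqref{eq:limit} fails for some Lipschitz $a$ with values in $[-c_*,0]$. We also find the limit of $\mathcal C_h(f)$ for every payoff of polynomial growth, except when $f''\le1/2$ and the essential infimum of $f''$ is exactly $-c_*$.

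The regime of risk aversion $1/h$ was considered earlier by Bank and Dolinsky \cite{BD}, who optimize over strategies. A formula of the type \eqref{eq:limit} for delta hedging on a time grid is given in \cite{DolGrid}. The thresholds behave differently in that problem: the moment is infinite for a constant coefficient at the upper threshold, and there is no lower threshold. For Gaussian quadratic forms, the boundary of the domain of the limiting logarithmic moment generating function is known to be delicate; see \cite{BGR,BrycDembo}.

The upper bound in \cite{Dol} uses H\"older's inequality, which needs room below the threshold, and a Gaussian comparison that depends only on $\|a\|_\infty$. We work instead with the stochastic control representation of Bou\'e and Dupuis \cite{BoueDupuis}, in the form given by F\"ollmer's drift \cite{Lehec}. The main step is a pathwise coercivity inequality for the cost of a drift. It exploits the fact that the coefficient is a function of the path which the drift produces. To prove it we borrow the multiplier method of O'Shea \cite{OShea} and Zames and Falb \cite{ZF} from the stability theory of feedback systems, and construct a multiplier that is exact at both thresholds. The upper bound then follows by completing the square around an explicit drift, a device familiar from \cite{BG}. For the lower bound we keep the idea of \cite{Dol,DolGrid} of forcing $W$ to follow a deterministic path.

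Section~\ref{sec:prelim} gives variational formulas for $\Psi$ and for the exponential moment. Section~\ref{sec:main} states the results and reduces them to two bounds. The coercivity inequality and the other deterministic lemmas are in Section~\ref{sec:aux}. The two bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\section{Preliminary results}\label{sec:prelim}
Write $\sinc z:=\sin z/z$, with $\sinc0:=1$, and let $z_*=4.493409\ldots$ be the first positive root of $\tan z=z$. The function $\sinc$ decreases on $[0,z_*]$, increases on $[z_*,2\pi]$, and attains its global minimum at $\pm z_*$. Put
\[
m:=-\sinc z_*=-\cos z_*=0.217233\ldots,\qquad c_*=\frac1{2m}=2.30166\ldots
\]
Let $\phi(y):=-\log(1-y)-y$ for $y<1$ and $\phi(y):=+\infty$ otherwise. Define
\begin{equation}\label{eq:Psi}
\Psi(c):=\frac1{4\pi}\int_\R\phi(2c\sinc z)\,dz\in[0,\infty],\qquad c\in\R .
\end{equation}
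This function is finite exactly on $[-c_*,1/2]$: at the endpoints the singularities of the integrand are logarithmic. It is continuous on that interval by dominated convergence, since the integrand is nonnegative and convex in $c$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(\R)$, and $\hat v(z):=\int e^{izt}v_t\,dt$. Let $\Hp$ be the subspace of functions vanishing on $(-\infty,0)$, and let $\chi:=\one_{(0,1)}$. The constant $C$ may change from line to line. For a bounded measurable function $\beta$ on $\R$, set
\[
(L_\beta v)_t:=v_t-\int_{t-1}^{t+1}\beta_{r\wedge t}\,v_r\,dr,\qquad
Q_\beta(v):=\frac12\langle L_\beta v,v\rangle=\frac12\|v\|^2-\iint_{0<t-s<1}\beta_sv_sv_t\,ds\,dt .
\]
The operator $L_\beta$ is self-adjoint. For a constant $c$, Plancherel's theorem gives
\begin{equation}\label{eq:symbol}
Q_c(v)=\frac1{4\pi}\int_\R(1-2c\sinc z)\,|\hat v(z)|^2\,dz .
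\end{equation}
When $-c_*\le\beta\le1/2$, we use the notation
\[
\gamma:=\tfrac12-\beta\ge0,\qquad \D(v):=Q_{1/2}(v),\qquad \En_\beta(v):=\D(v)+\int_\R\gamma_tv_t^2\,dt .
\]
Since $1-\sinc z\ge C^{-1}\min\{1,z^2\}$ and $v_t^2\le2v_{t+y}^2+2(v_{t+y}-v_t)^2$, we have
\begin{equation}\label{eq:shift}
\|v_{\cdot+y}-v\|^2\le C(1+y^2)\D(v),\qquad
\int_\R\gamma_{t+y}v_t^2\,dt\le C(1+y^2)\En_\beta(v),\qquad y\in\R.
\end{equation}
Writing $(L_\beta v)_t=\int_{t-1}^{t+1}[\frac12(v_t-v_r)+\gamma_{r\wedge t}v_r]\,dr$, we also get
\begin{equation}\label{eq:Lbound}
\|L_\beta v\|^2\le C\En_\beta(v),\qquad \En_\beta(v)\le C\|v\|^2 .
\end{equation}

The next formula is a variant of classical identities for Wiener--Hopf operators \cite{Kac}. We prove it with the cyclic-shift argument of fluctuation theory \cite{Spitzer}.

\begin{proposition}\label{prop:Psi}
For every $c\in\R$,
\[
\Psi(c)=\sup_{k\in\Hp}\bigl\{c\langle\chi,k\rangle-Q_c(k)\bigr\}.
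\]
\end{proposition}
\begin{proof}
Denote the supremum by $\psi(c)$. If $c\notin[-c_*,1/2]$, then \eqref{eq:symbol} gives a function $k$ with $Q_c(k)<0$. After truncation and translation we may take $k\in\Hp$, and its multiples show that $\psi(c)=\infty$.

Let $K$ be the operator on $\Hp$ with kernel $\one_{\{|s-t|<1\}}$. For $c\in(-c_*,1/2)$, the operator $I-cK$ is positive and boundedly invertible by \eqref{eq:symbol}. The maximizer is then $k=c(I-cK)^{-1}\chi$, and
\begin{equation}\label{eq:maximizer}
\psi(c)=Q_c(k)=\frac{c^2}2\langle\chi,(I-cK)^{-1}\chi\rangle .
\end{equation}
For $n\ge2$, the number $\langle\chi,K^{n-2}\chi\rangle$ is the volume of the set of $(y_1,\dots,y_{n-1})\in(0,\infty)^{n-1}$ with $|y_j-y_{j-1}|<1$ for $1\le j\le n$, where $y_0=y_n=0$. Without the positivity constraint the volume is $(2\pi)^{-1}\int(2\sinc z)^n\,dz$, by Fourier inversion. Cyclic shifts of the $n$ increments preserve volume. For almost every point exactly one shift satisfies the constraint, namely the one starting at the minimum. Hence, for $|c|<1/2$,
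\[
\psi(c)=\frac1{4\pi}\sum_{n\ge2}\frac1n\int_\R(2c\sinc z)^n\,dz=\Psi(c).
\]
Both functions are real analytic on $(-c_*,1/2)$, so they agree there. As a supremum of affine functions, $\psi$ is convex and lower semicontinuous. Its values at the two endpoints are therefore its limits from inside, and they agree with those of $\Psi$.
\end{proof}

We next rescale time so that the delay is one. Put
\[
T:=\frac1h,\qquad a_T(s,x):=a\Bigl(\frac sT,\frac x{\sqrt T}\Bigr),\qquad
\mathcal N_T(b):=\int_0^T\int_{(t-1)^+}^tb(s,W_s)\,dW_s\,dW_t .
\]
Then $N_h(a)/h$ has the same law as $\mathcal N_T(a_T)$.

A \emph{control} is a progressively measurable process $v$ with $\E\int_0^Tv_t^2\,dt<\infty$, defined on some probability space with a filtration $(\G_t)$ and a $(\G_t)$-Brownian motion $B$. Given a continuous $b:[0,T)\times\R\to\R$, set
\[
X_t:=B_t+\int_0^tv_s\,ds,\qquad\beta_t:=b(t,X_t),\qquad Z_t:=\int_{(t-1)^+}^t\beta_s\,dX_s .
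\]
We call $v$ \emph{admissible} for $b$ if $\E\int_0^TZ_t^2\,dt<\infty$. This is automatic when $b$ is bounded. We extend $v$ by zero outside $[0,T]$ and define its reward by
\begin{equation}\label{eq:J}
J_T(b,v):=\E\int_0^T\Bigl(v_tZ_t-\frac12v_t^2\Bigr)dt=\E\bigl[\langle v,A\rangle-Q_\beta(v)\bigr],
\qquad A_t:=\int_0^T\beta_s\chi(t-s)\,dB_s .
\end{equation}
The following is a version of the Bou\'e--Dupuis formula.

\begin{lemma}\label{lem:control}
Suppose that the zero control is admissible for $b$. Then $\log\E[e^{\mathcal N_T(b)}]\ge J_T(b,v)$ for every admissible $v$. If $b$ is bounded, then $\log\E[e^{\mathcal N_T(b)}]=\sup_vJ_T(b,v)$.
\end{lemma}
\begin{proof}
We use two facts from \cite[Proposition~1 and Theorem~2]{Lehec}, the second due to F\"ollmer. First, the entropy of the law of $X$ relative to Wiener measure is at most $\frac12\E\|v\|^2$. Second, under any law that is absolutely continuous with respect to Wiener measure, the coordinate process has the form $B+\int_0^\cdot v_s\,ds$, with $B$ Brownian, $v$ adapted, and $\frac12\E\|v\|^2$ equal to the relative entropy.

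Write $\mathcal N:=\mathcal N_T(b)$. By absolute continuity and approximation with Riemann sums, the functional $\mathcal N$ evaluated at $X$ is $\int_0^TZ_t\,dX_t$. Its mean is $\E\int_0^Tv_tZ_t\,dt$. The first fact and the entropy inequality give the first assertion.

For bounded $b$, apply the second fact to the law $\mathbb Q_n$ with density proportional to $e^{\mathcal N\wedge n}$, which has finite entropy. We obtain a control $v$ with
\[
\log\E[e^{\mathcal N\wedge n}]=\E_{\mathbb Q_n}\bigl[\mathcal N\wedge n-\tfrac12\|v\|^2\bigr]\le J_T(b,v).
\]
Now let $n\to\infty$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $a:[0,1]\times\R\to\R$ be uniformly continuous.
\begin{enumerate}
\item If $\inf a>-c_*$ and $\sup a\le1/2$, then
\[
\lim_{h\downarrow0}h\log\E\left[e^{N_h(a)/h}\right]=\int_0^1\sup_{x\in\R}\Psi(a(t,x))\,dt<\infty .
\]
\item If $\inf a<-c_*$ or $\sup a>1/2$, then $\lim_{h\downarrow0}h\log\E[e^{N_h(a)/h}]=+\infty$.
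\item The first assertion does not extend to $\inf a=-c_*$. There is a Lipschitz coefficient $a=a(t)$ with values in $[-c_*,0]$ such that $\E[e^{N_h(a)/h}]=\infty$ for $h=16^{-n}$ and all large $n$, although $\int_0^1\Psi(a(t))\,dt<\infty$.
\end{enumerate}
\end{theorem}

For nonnegative coefficients this leaves no case open: \eqref{eq:limit} always holds, and the limit is finite if and only if $\|a\|_\infty\le1/2$.

The first two assertions follow from the next two propositions, which are stated in the generality needed for nonsmooth payoffs. Call a control \emph{Gaussian} if it vanishes after some time $T'<T$ and has the form $v_t=p(t)+\int_0^tq(s,t)\,dB_s$ with bounded deterministic $p$ and $q$.

\begin{proposition}\label{prop:lower}
Let $a$ be continuous on $[0,1)\times\R$ and of polynomial growth on $[0,t_1]\times\R$ for each $t_1<1$. Suppose that, for every $T$, all Gaussian controls are admissible for $a_T$. Then
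\[
\liminf_{h\downarrow0}h\log\E\left[e^{N_h(a)/h}\right]\ge\int_0^1\sup_{x\in\R}\Psi(a(t,x))\,dt .
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix $\alpha\in(-c_*,-1/2]$. Let $b_T:[0,T]\times\R\to[\alpha,1/2]$ be continuous functions with
\[
\omega_T:=\sup\bigl\{|b_T(s,x)-b_T(t,y)|:|s-t|\le1,\ |x-y|\le1\bigr\}\longrightarrow0\qquad(T\to\infty).
\]
Then there are $C,\kappa_1>0$ such that, for all large $T$ and every control $v$,
\begin{equation}\label{eq:apriori}
J_T(b_T,v)\le CT-\kappa_1\E[\En_\beta(v)] .
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
\sup_vJ_T(b_T,v)\le\int_0^T\sup_{x\in\R}\Psi(b_T(s,x))\,ds+o(T).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A uniformly continuous $a$ grows at most linearly, so Gaussian controls are admissible and Proposition~\ref{prop:lower} applies. Under the hypothesis of the second assertion, $\sup_x\Psi(a(t,x))=\infty$ on an interval of times, which proves that assertion. Under the hypothesis of the first, Lemma~\ref{lem:control} and Proposition~\ref{prop:upper} with $b_T=a_T$ give the matching upper bound.

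For the third assertion we let the coefficient resonate with the frequency $z_*$. Put $g(s):=\cos(z_*s)$ and
\[
\bar g(s):=\int_s^{s+1}g(t)\,dt=-m\cos(z_*s)-\frac{1+m}{z_*}\sin(z_*s).
\]
The product $g\bar g$ changes sign at the zeros of $g$. Hence $p:=(g\bar g)^+$ is a nonzero periodic Lipschitz function with values in $[0,1]$. Take a nonzero $\eta\in C_c^\infty(1,2)$ with values in $[0,1]$, and define
\[
a(t):=-c_*+\sum_{n\ge1}16^{-n}\eta(2^nt)\,p(16^nt).
\]
The summands are nonnegative, have disjoint supports, and have a common Lipschitz constant. So $a$ is Lipschitz and $-c_*\le a\le0$.

Let $T:=16^n$ and $M:=8^n$, and consider the deterministic control $v_s:=\eta(s/M)g(s)$. We have
\[
\hat v(z)=\frac M2\bigl[\hat\eta(M(z-z_*))+\hat\eta(M(z+z_*))\bigr],\qquad
0\le1+2c_*\sinc z\le C\min_\pm(z\pm z_*)^2 .
\]
Thus $Q_{-c_*}(v)\le C/M$ by \eqref{eq:symbol}. On the support of $v$,
\[
\beta_s=-c_*+T^{-1}\eta(s/M)p(s),\qquad \int_s^{s+1}v_t\,dt=\eta(s/M)\bar g(s)+O(1/M).
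\]
Consequently, for some $c>0$ and all large $n$,
\[
Q_\beta(v)=Q_{-c_*}(v)-\frac1T\left(\int_\R\eta(s/M)^3p(s)^2\,ds+O(1)\right)\le C8^{-n}-c\,2^{-n}<0 .
\]
Since $J_T(a_T,\lambda v)=-\lambda^2Q_\beta(v)\to\infty$ as $\lambda\to\infty$, the exponential moment is infinite by Lemma~\ref{lem:control}.
\end{proof}

We now return to the hedging problem. Below, $f''$ is the second derivative in the sense of distributions.

\begin{corollary}\label{cor:hedge}
Let $f$ be a Borel function of polynomial growth. If $f''$ is a function with $\operatorname{ess\,inf}f''>-c_*$ and $\operatorname{ess\,sup}f''\le1/2$, then
\[
\lim_{h\downarrow0}\mathcal C_h(f)=u(0,0)+\int_0^1\sup_{x\in\R}\Psi(u_{xx}(t,x))\,dt<\infty .
\]
If $f''$ is not a function with values in $[-c_*,1/2]$, then $\lim_{h\downarrow0}\mathcal C_h(f)=+\infty$.
\end{corollary}
\begin{proof}
Put $a:=u_{xx}$ and $U(s,x):=\sqrt T\,u_x(s/T,x/\sqrt T)$. Then $U_x=a_T$ and $U_s+\frac12U_{xx}=0$. For every control, It\^o's formula gives
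\[
Z_t=U(t,X_t)-U\bigl((t-1)^+,X_{(t-1)^+}\bigr),\qquad t<T.
\]
Consider a Gaussian control that vanishes after $T'<T$. Polynomial growth gives $\E\int_0^{T'}U(t,X_t)^2\,dt<\infty$. After $T'$ the process $X$ is Brownian, so It\^o's isometry gives
\[
\E\int_{T'}^TU(t,X_t)^2\,dt\le T^2\,\E\bigl[f(X_T/\sqrt T)^2\bigr]<\infty .
\]
The control is therefore admissible, and Proposition~\ref{prop:lower} gives the lower bound for every $f$. Since $u(t,\cdot)\to f$ in distributions as $t\uparrow1$, the hypothesis of the last assertion forces $a$ to take a value outside $[-c_*,1/2]$. The lower bound is then infinite.

Suppose now that $\alpha\le f''\le1/2$ with $\alpha\in(-c_*,-1/2]$. Then $a$ satisfies the same bounds, and differentiation of the heat kernel yields
\[
2|U_s|=|\partial_xa_T|\le C(T-s)^{-1/2},\qquad|\partial_sa_T|\le C(T-s)^{-1}.
\]
We freeze the coefficient shortly before maturity. Let $M:=T^{1/5}$, $T_0:=T-M$ and $b_T(s,x):=a_T(s\wedge T_0,x)$. Proposition~\ref{prop:upper} applies to $b_T$, with $\omega_T\le CM^{-1/2}$. For $T_0\le r\le t<T$,
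\[
\int_r^t(a_T-b_T)(s,X_s)\,dX_s=\Bigl[U(s,X_s)-U(T_0,X_s)\Bigr]_{s=r}^{s=t}+\frac12\int_r^t\partial_xa_T(T_0,X_s)\,ds,
\]
and the right side is bounded in absolute value by $C\sqrt M$. Since $v$ vanishes after $T$, \eqref{eq:shift} gives
\[
\int_{T_0}^T|v_t|\,dt\le\sqrt M\,\|v_{\cdot+M}-v\|\le CM^{3/2}\D(v)^{1/2}.
\]
Hence $J_T(a_T,v)\le J_T(b_T,v)+CM^2(\E[\D(v)])^{1/2}$. Fix $\eps\in(0,1)$. Bound $\eps J_T(b_T,v)$ by \eqref{eq:apriori} and $(1-\eps)J_T(b_T,v)$ by \eqref{eq:upper}. Using $\Psi\ge0$ and Young's inequality, we obtain
\[
\sup_vJ_T(a_T,v)\le\int_0^T\sup_x\Psi(b_T(s,x))\,ds+C\eps T+\frac{CM^4}\eps+o(T).
\]
Here $M^4=o(T)$, and replacing $b_T$ by $a_T$ changes the integral by $O(M)$. Apply Lemma~\ref{lem:control}, divide by $T$, and let $T\to\infty$ and then $\eps\downarrow0$.
\end{proof}

For example, the limit is infinite for every nonzero multiple of a call, put or digital option. For the critical and nonsmooth payoff $f(x)=(x^+)^2/4$ it equals $1/8+\Psi(1/2)$. In the one remaining case, $f''\le1/2$ with $\operatorname{ess\,inf}f''=-c_*$, we prove only the lower bound.

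\section{Auxiliary lemmas}\label{sec:aux}
The lemmas in this section are deterministic. The first constructs the multiplier. Its proof uses the values of elementary functions at a few points, which we list with error bounds. Put
\[
\sigma:=\frac{1-m}{1+m}\approx0.643070,\qquad
\Gamma(z):=\sqrt{(1-\sigma^2)(1-\sinc z)(m+\sinc z)},
\]
and note that $1-\sigma^2>0.586$.

\begin{lemma}\label{lem:multiplier}
There are $\mu\in(0,1)$ and $\ell\in(1,2)$ such that the functions
\begin{gather*}
\nu(y):=\frac{1+\sigma}2\one_{(0,1)}(y)-\frac{1-\sigma}2\one_{(-1,0)}(y)-\frac{2\mu}{\ell^2}(\ell-y)\one_{(0,\ell)}(y),\\
\Phi(z):=\mu-\sigma+\hat\nu(z)
\end{gather*}
satisfy $|\Phi(z)|\le\Gamma(z)$ for all $z\in\R$.
\end{lemma}
\begin{proof}
With $F_1(\theta):=2(1-\cos\theta)/\theta^2$ and $F_2(\theta):=2(\theta-\sin\theta)/\theta^2$, integration gives
\begin{equation}\label{eq:Phi}
\Phi(z)=\mu-\sigma+\sigma\sinc z-\mu F_1(\ell z)+i\left(\frac{1-\cos z}z-\mu F_2(\ell z)\right).
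\end{equation}
By symmetry it suffices to consider $z\ge0$. The function $\Gamma$ vanishes at $0$ and $z_*$. We always have $\Phi(0)=0$, and we choose the parameters so that $\Phi(z_*)=0$.

To five decimals, $F_2/(1-F_1)$ equals $0.34618$ at $6.029$ and $0.34594$ at $6.031$, while $1/(\sigma z_*)$ equals $0.34607$. So there is $\theta\in(6.029,6.031)$ with $F_2(\theta)/(1-F_1(\theta))=1/(\sigma z_*)$. Set
\[
\ell:=\frac\theta{z_*}\in(1.3417,1.3422),\qquad\mu:=\frac{1-m}{1-F_1(\theta)}\in(0.7841,0.7842).
\]
Then $\Phi(z_*)=0$ by \eqref{eq:Phi}.

For $0\le z\le6$, the derivatives of $\Phi$ in $\ell$ and in $\mu$ have modulus at most $2$. Evaluating \eqref{eq:Phi} at $(\ell,\mu)=(1.342,0.7841)$ therefore gives the following values of $\Phi$, each with an error of modulus less than $0.002$:
\[
\begin{array}{c|rrrrrrrr}
z&1&2&3&3.5&4&5&5.5&6\\\hline
\operatorname{Re}\Phi&0.009&0.020&0.013&0.004&-0.002&0.015&0.043&0.082\\
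\operatorname{Im}\Phi&0.139&0.220&0.199&0.148&0.078&-0.076&-0.134&-0.164
\end{array}
\]
The integrals of $y^2|\nu(y)|$ over $(-1,0)$, $(0,1)$ and $(1,\ell)$ are less than $0.06$, $0.11$ and $0.07$, respectively. Hence $|\Phi''|\le0.24$. Take as nodes the points of the table together with $0$ and $z_*$. Between consecutive nodes $z'<z''$, the function $\Phi$ differs from its linear interpolant by at most $0.12(z-z')(z''-z)$. Also, $\Gamma^2$ is a concave function of $\sinc z$. On an interval where $\sinc$ is monotone, $\Gamma$ is therefore smallest at an endpoint. We distinguish five ranges.

\emph{(a) $0\le z\le1$.} Interpolation gives $|\Phi(z)|\le0.27z$. Since $1-\sinc z\ge0.158z^2$ and $m+\sinc z\ge1.05$, we have $\Gamma(z)\ge0.3z$.

\emph{(b) $1\le z\le3.5$.} Here $|\Phi|\le0.26$, while $\Gamma(1)>0.31$ and $\Gamma(3.5)>0.27$.

\emph{(c) $3.5\le z\le5.5$.} Put $t:=z-z_*$. At the nodes in this range, $|\Phi|\le0.163|t|$. They are at most $0.51$ apart and include $z_*$, so throughout the range
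\[
|\Phi(z)|\le(0.163+0.12\cdot0.51)|t|\le0.225|t| .
\]
On the other hand, $\sin z_*=-mz_*$ and $\cos z_*=-m$ give
\[
m+\sinc z=\frac mz\bigl(z_*(1-\cos t)+t-\sin t\bigr).
\]
We have $1-\cos t\ge t^2/2-t^4/24\ge0.457t^2$. For $t\ge0$ use $t-\sin t\ge0$ and $z\le5.5$. For $t<0$ use $t-\sin t\ge-t^2/6$ and $z\le4.5$. In both cases $m+\sinc z\ge0.08t^2$. As $1-\sinc z\ge1.1$, we get $\Gamma(z)^2\ge0.0515t^2\ge(0.225t)^2$.

\emph{(d) $5.5\le z\le6$.} Here $|\Phi|\le0.2$, while $\Gamma(5.5)>0.24$ and $\Gamma(6)>0.32$.

\emph{(e) $z\ge6$.} Now $\ell z\ge8$ and $S:=\sinc z\in[-0.11,1/6]$. We have $0\le\mu F_1(\ell z)\le0.05$ and $1/z\le\mu F_2(\ell z)\le1.32/z$. Thus
\[
0\le\operatorname{Re}\Phi(z)\le0.142+\sigma S,\qquad|\operatorname{Im}\Phi(z)|\le1.32/z\le0.22 .
\]
The concave quadratic $(1-\sigma^2)(1-S)(m+S)-(0.142+\sigma S)^2$ exceeds $0.06$ at $S=-0.11$ and at $S=1/6$, and hence between them. Since $0.22^2<0.06$, the proof is complete.
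\end{proof}

The bounds $\alpha\le\beta\le1/2$ alone do not make $Q_\beta$ nonnegative when $\alpha$ is close to $-c_*$. To see this, add a small constant to the function $\beta$ in the proof of Theorem~\ref{thm:main}(3). The next lemma shows that positivity does hold when $\beta$ is a function of the path, with slow explicit dependence on time.

\begin{lemma}[Pathwise coercivity]\label{lem:coercive}
For $\alpha\in(-c_*,-1/2]$ there are $\delta,\kappa>0$ with the following property. Let $b:\R^2\to[\alpha,1/2]$ be continuous, with
\[
|b(s,x)-b(t,x)|\le\delta\qquad\text{for }|s-t|\le2,\ x\in\R .
\]
Let $v\in L^2(\R)$, $g_t:=\int_0^tv_s\,ds$ and $\beta_t:=b(t,g_t)$. Then $Q_\beta(v)\ge\kappa\,\En_\beta(v)$.
\end{lemma}
\begin{proof}
Put $\Delta:=c_*+1/2$ and $\lambda:=\Delta/(1/2-\alpha)>1$. From the definitions,
\begin{equation}\label{eq:Delta}
\Delta(1-\sigma)=1,\qquad\Delta(1+\sigma)=2c_*,\qquad\Delta^2(1-\sigma^2)=1/m .
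\end{equation}
The functions $\eta:=(1/2-b)/(1/2-\alpha)$ and $\vartheta:=1-\eta$ take values in $[0,1]$ and satisfy the same hypothesis on time increments as $b$. Split $v=p+q$, where
\[
p_t:=\vartheta(t,g_t)v_t,\qquad q_t:=\eta(t,g_t)v_t .
\]
Then $(\frac12-\lambda\gamma)v=\frac12p-c_*q$, and so
\[
Q_{1/2-\lambda\gamma}(v)=Q_{1/2}(p)+Q_{-c_*}(q)+\langle p,q\rangle
+\iint\Bigl(c_*\one_{(0,1)}-\tfrac12\one_{(-1,0)}\Bigr)(t-s)\,q_sp_t\,ds\,dt .
\]
By \eqref{eq:Delta}, the definition of $\nu$ and Plancherel's theorem, the right side equals
\begin{align*}
&\frac1{2\pi}\int_\R\left[\frac{1-\sinc z}2|\hat p|^2+\frac{m+\sinc z}{2m}|\hat q|^2+\Delta\operatorname{Re}\bigl(\Phi\,\hat q\,\overline{\hat p}\bigr)\right]dz\\
&\qquad+\Delta(1-\mu)\langle p,q\rangle+\frac{2\Delta\mu}{\ell^2}\int_\R\Pi_r\,dr,
\qquad\text{where}\quad\Pi_r:=\iint_{r<s<t<r+\ell}q_sp_t\,ds\,dt .
\end{align*}
The first integrand is nonnegative, because Lemma~\ref{lem:multiplier} and \eqref{eq:Delta} give $\Delta^2|\Phi|^2\le(1-\sinc z)(m+\sinc z)/m$. Also $\langle p,q\rangle\ge0$, since $p$ and $q$ have the same sign.

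To bound $\Pi_r$, freeze time by setting $\eta^r(x):=(\eta(r,x)-\delta)^+$ and $\vartheta^r(x):=(\vartheta(r,x)-\delta)^+$. The chain rule gives
\[
\iint_{r<s<t<r+\ell}\eta^r(g_s)\vartheta^r(g_t)v_sv_t\,ds\,dt
=\int_{g_r}^{g_{r+\ell}}\vartheta^r(y)\int_{g_r}^y\eta^r(x)\,dx\,dy\ge0,
\]
whichever of $g_r$ and $g_{r+\ell}$ is larger. For $s,t\in[r,r+\ell]$,
\[
0\le\eta(s,g_s)\vartheta(t,g_t)-\eta^r(g_s)\vartheta^r(g_t)\le4\delta .
\]
Since $v_sv_t\ge-(v_t-v_s)^2/4$, it follows that
\[
\Pi_r\ge-\delta\iint_{r<s<t<r+\ell}(v_t-v_s)^2\,ds\,dt .
\]
Integrating in $r$ and using \eqref{eq:shift}, we obtain $Q_{1/2-\lambda\gamma}(v)\ge-C\delta\,\D(v)$ with an absolute constant $C$.

Put $\mathcal I:=\iint_{0<t-s<1}\gamma_sv_sv_t\,ds\,dt$. Then $Q_{1/2-\lambda\gamma}(v)=\D(v)+\lambda\mathcal I$, and therefore
\[
Q_\beta(v)=\D(v)+\mathcal I\ge\left(1-\frac{1+C\delta}\lambda\right)\D(v).
\]
Choose $\delta$ so small that the factor is positive. Finally, $v_s^2\le2v_sv_t+(v_t-v_s)^2$ and \eqref{eq:shift} give
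\[
\int_\R\gamma_sv_s^2\,ds\le2\mathcal I+C\D(v)\le2Q_\beta(v)+C\D(v).
\]
The last two displays prove the lemma.
\end{proof}

The last lemma provides compactly supported approximate maximizers in Proposition~\ref{prop:Psi}. The error in their Euler--Lagrange equation is measured against $\D$, because the $L^2$ norm of a drift is not controlled at the critical value. Let $\Lambda$ be the Fourier multiplier with symbol $\sqrt{(1-\sinc z)/2}$, so that $\D(v)=\|\Lambda v\|^2$ and $L_{1/2}=2\Lambda^2$.

\begin{lemma}\label{lem:kernels}
Let $\alpha\in(-c_*,-1/2]$ and $\eps>0$. There are $R<\infty$ and Borel maps $c\mapsto k_c$ and $c\mapsto\rho_c$ from $[\alpha,1/2]$ to $L^2(\R)$ such that the $k_c$ are uniformly bounded and supported in $[0,R]$, and
\[
c\chi-L_ck_c=\Lambda\rho_c\ \text{ a.e.\ on }(0,\infty),\qquad\|\rho_c\|\le\eps,\qquad Q_c(k_c)\le\Psi(c)+\eps .
\]
\end{lemma}
\begin{proof}
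For $r\in L^2(\R)$, let $\|r\|_*:=\sup\{\langle r,g\rangle:g\in\Hp,\ \|\Lambda g\|\le1\}$. When this is finite, the Riesz theorem gives a unique $\rho[r]$ in the closure of $\Lambda\Hp$ with $r=\Lambda\rho[r]$ on $(0,\infty)$. It is linear in $r$, and $\|\rho[r]\|=\|r\|_*$.

Any $g\in\Hp$ can be written as $\sum_{j\ge0}\tilde g_{\cdot-j}$, where $\tilde g:=g-g_{\cdot-1}\in\Hp$. For $\theta>0$, \eqref{eq:shift} then gives $\|e^{-\theta t}g\|\le\sum_je^{-\theta j}\|\tilde g\|\le C_\theta\|\Lambda g\|$. Consequently,
\begin{equation}\label{eq:weighted}
\|r\|_*\le C_\theta\|e^{\theta t}r\|_{L^2(0,\infty)} .
\end{equation}

We claim that for each $c\in[\alpha,1/2]$ there are bounded, compactly supported $k^n\in\Hp$ with
\[
\|c\chi-L_ck^n\|_*\to0,\qquad Q_c(k^n)\to\Psi(c).
\]
Suppose first that $c<1/2$, and let $k:=c(I-cK)^{-1}\chi$. The operator on $\Hp$ with kernel $e^{\theta(t-s)}\one_{\{|t-s|<1\}}$ converges to $K$ in norm as $\theta\downarrow0$. Hence, for small $\theta$, the operator $I-cK$ is invertible on $L^2((0,\infty),e^{2\theta t}dt)$, and $k$ belongs to that space. Approximate $k$ in that space, and use \eqref{eq:weighted} and \eqref{eq:maximizer}.

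For $c=1/2$, put $\rho:=\rho[\chi/2]$, which exists by \eqref{eq:weighted}. Proposition~\ref{prop:Psi} gives
\[
\Psi(1/2)=\sup_{k\in\Hp}\bigl\{\langle\rho,\Lambda k\rangle-\|\Lambda k\|^2\bigr\}=\tfrac14\|\rho\|^2 .
\]
Choose $k^n$ with $2\Lambda k^n\to\rho$. Since $\rho[\chi/2-L_{1/2}k^n]=\rho-2\Lambda k^n$, the claim follows.

For a fixed bounded, compactly supported $k$, both $\|c\chi-L_ck\|_*$ and $Q_c(k)-\Psi(c)$ are continuous in $c\in[\alpha,1/2]$; for the first use \eqref{eq:weighted}. By compactness, we can make both less than $\eps$ with a Borel map $c\mapsto k_c$ taking finitely many values. Set $\rho_c:=\rho[c\chi-L_ck_c]$.
\end{proof}

\section{Lower bound}\label{sec:lower}
We use moving-average drifts whose kernels have integral $-1$. Such a drift cancels the large-scale motion of $B$, so an additional deterministic drift steers $X$ along any prescribed path.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
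Let $\mathcal K$ be the set of bounded, compactly supported $k\in\Hp$ with $\int k=-1$. It is dense in $\Hp$, since $n^{-1}\one_{(0,n)}$ has integral one and norm tending to zero. Write $j(c,k):=c\langle\chi,k\rangle-Q_c(k)$, and let $(x^i,k^i)_{i\ge1}$ be dense in $\R\times\mathcal K$. By Proposition~\ref{prop:Psi},
\[
\max_{i\le n}j\bigl(a(t,x^i),k^i\bigr)\uparrow\sup_{x\in\R}\Psi(a(t,x))\qquad(n\to\infty).
\]
Fix a real number $\lambda<\int_0^1\sup_x\Psi(a(t,x))\,dt$. By monotone convergence, there are $t_0<1$ and $n$ for which the integral of this maximum over $[0,t_0]$ exceeds $\lambda$. The $n$ functions involved are continuous in $t$, so we may choose the index $i$ as a step function of $t$ and keep the strict inequality. Approximating the resulting step function $x^{i(t)}$ boundedly and almost everywhere, we find $\varphi\in C_c^\infty(0,t_0)$ and a step function $t\mapsto k_t\in\mathcal K$ with
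\begin{equation}\label{eq:choice}
\int_0^{t_0}j\bigl(a(t,\varphi(t)),k_t\bigr)\,dt>\lambda .
\end{equation}

Let $[0,R]$ contain the supports of the $k_t$, and take $T$ so large that $T':=t_0T+R\le(1+t_0)T/2$. Define
\[
\zeta_t:=\int_0^{t_0T}k_{s/T}(t-s)\,dB_s,\qquad v_t:=\zeta_t+T^{-1/2}\varphi'(t/T).
\]
This is a Gaussian control that vanishes after $T'$. By the stochastic Fubini theorem,
\[
X_t-\sqrt T\varphi(t/T)=\int_0^t\left(1+\one_{\{s\le t_0T\}}\int_0^{t-s}k_{s/T}(y)\,dy\right)dB_s .
\]
For $t\le T'$, the integrand is bounded and vanishes when $s<t-R$. So $X_t/\sqrt T-\varphi(t/T)$ is a centered Gaussian variable with variance at most $C/T$.

Put $\beta^0_t:=a(t/T,\varphi(t/T))$. Continuity and polynomial growth of $a$ give $\beta_t-\beta_t^0\to0$ in $L^4(\Pp)$, uniformly in $t\in[0,T']$. The variables $\zeta_t$ are bounded in $L^4(\Pp)$, and $|v_t-\zeta_t|\le CT^{-1/2}$. By H\"older's inequality and It\^o's isometry, replacing $(\beta,v)$ by $(\beta^0,\zeta)$ in \eqref{eq:J} changes the reward by $o(T)$. Another application of the isometry gives
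\[
J_T(a_T,v)=\int_0^{t_0T}\Bigl[\beta_s^0\langle\chi,k_{s/T}\rangle-Q_{\beta^0}\bigl(k_{s/T}(\cdot-s)\bigr)\Bigr]ds+o(T).
\]
The oscillation of $\beta^0$ on $[s,s+R]$ tends to zero uniformly in $s$. The integrand is therefore $j(\beta_s^0,k_{s/T})+o(1)$. By \eqref{eq:choice}, $J_T(a_T,v)\ge\lambda T$ for large $T$. Lemma~\ref{lem:control} finishes the proof, since $\lambda$ was arbitrary.
\end{proof}

\section{Upper bound by completing the square}\label{sec:upper}
We prove Proposition~\ref{prop:upper}. Extend $b_T$, $B$, $X$ and the filtration to all real times by keeping them constant before $0$ and after $T$. Then $\beta_t=b_T(t,X_t)$ and $\gamma_t=1/2-\beta_t$ are defined on $\R$. For every positive integer $j$,
\begin{equation}\label{eq:modulus}
|b_T(s,x)-b_T(t,y)|\le j\omega_T\qquad\text{if }|s-t|\le j,\ |x-y|\le j .
\end{equation}
Choose integers $n=n_T\ge2$ with $n\to\infty$ and $n\omega_T\to0$. All $o(T)$ terms below are uniform over the controls under consideration.

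\medskip\noindent\emph{Step 1: coercivity in the presence of noise.}
Let $\zeta$ be a measurable process that vanishes outside $[0,2T]$, with $\sup_t\E[\zeta_t^4]$ bounded independently of $T$ and $v$. We show that
\begin{equation}\label{eq:stoch}
\E[Q_\beta(v-\zeta)]\ge\frac\kappa4\E[\En_\beta(v-\zeta)]-o(T).
\end{equation}
To apply Lemma~\ref{lem:coercive}, we move the rare large fluctuations of $B$ and $\zeta$ into the drift.

For integers $0\le j\le T$, let $H_j$ be the $\frac14$-H\"older constant of $B$ on $[j,j+1]$. Each moment of $H_j$ is bounded uniformly in $j$ and $T$. If $H_j>n$, let $w^0$ on $[j,j+1]$ be the derivative of the piecewise linear interpolant of $B$ with mesh $1/\lceil H_j^4\rceil$. This interpolant is within distance $1$ of $B$, and its slope is at most $\lceil H_j^4\rceil$ in absolute value. Put $w^0:=0$ elsewhere. Then $B-\int_0^\cdot w^0_s\,ds$ has oscillation at most $n$ on every $[j,j+1]$. The process $w:=w^0+\zeta\one_{\{|\zeta|>n\}}$, which need not be adapted, satisfies
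\[
\E\|w\|^2\le2\sum_j\E\bigl[\lceil H_j^4\rceil^2\one_{\{H_j>n\}}\bigr]+\frac2{n^2}\int_\R\E[\zeta_t^4]\,dt=o(T).
\]

Put $\tilde v:=v-\zeta+w$, $g_t:=\int_0^t\tilde v_s\,ds$, and
\[
\xi_t:=X_t-g_t=B_t-\int_0^tw^0_s\,ds+\int_0^t\zeta_s\one_{\{|\zeta_s|\le n\}}\,ds .
\]
Then $|\xi_t-\xi_s|\le5n$ whenever $|t-s|\le2$. By \eqref{eq:modulus}, as soon as $5n\omega_T\le\delta$, the function $b(t,x):=b_T(t,\xi_t+x)$ almost surely satisfies the hypothesis of Lemma~\ref{lem:coercive}. Since $\beta_t=b(t,g_t)$, we get $Q_\beta(\tilde v)\ge\kappa\En_\beta(\tilde v)$. By \eqref{eq:Lbound} and Young's inequality,
\begin{align*}
Q_\beta(v-\zeta)&=Q_\beta(\tilde v)-\langle L_\beta\tilde v,w\rangle+Q_\beta(w)\\
&\ge\frac\kappa2\En_\beta(\tilde v)-C\|w\|^2\ \ge\ \frac\kappa4\En_\beta(v-\zeta)-C\|w\|^2 .
\end{align*}
Taking expectations gives \eqref{eq:stoch}.

\medskip\noindent\emph{Step 2: the energy bound.}
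We have $\E[A_t\mid\G_{t-1}]=0$ and $\E\|A\|^2\le CT$. Since $v$ is adapted, \eqref{eq:shift} gives
\[
\E\langle v,A\rangle=\E\langle v-v_{\cdot-1},A\rangle\le C\bigl(T\,\E[\D(v)]\bigr)^{1/2}.
\]
Together with \eqref{eq:stoch} for $\zeta=0$, this proves \eqref{eq:apriori}. As $\Psi\ge0$, it suffices to prove \eqref{eq:upper} for controls with nonnegative reward. We may thus assume from now on that
\begin{equation}\label{eq:energy}
\E[\En_\beta(v)]\le C_0T,
\end{equation}
where $C_0$ is a fixed constant.

\medskip\noindent\emph{Step 3: the coefficient varies slowly.}
The bound \eqref{eq:energy} allows very large drifts, but only where $\beta$ is close to $1/2$. We show that for every fixed $M$,
\begin{equation}\label{eq:slow}
\sup_{0\le y\le M}\E\int_\R|\gamma_{t+y}-\gamma_t|\,dt=o(T).
\end{equation}
Let $n\ge M$ and $V_t:=\int_t^{t+y}|v_s|\,ds$. If $|B_{t+y}-B_t|\le n$ and $V_t\le n$, we use \eqref{eq:modulus}. Otherwise we use $|\gamma_{t+y}-\gamma_t|\le\gamma_t+\gamma_{t+y}\le C$. This gives
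\[
|\gamma_{t+y}-\gamma_t|\le2n\omega_T+\frac C{n^2}|B_{t+y}-B_t|^2+\frac1{n^2}(\gamma_t+\gamma_{t+y})V_t^2 .
\]
The left side vanishes unless $t\in[-M,T]$. Since $V_t^2\le M\int_0^Mv_{t+r}^2\,dr$, \eqref{eq:shift} bounds the integral of the last term by $C_Mn^{-2}\En_\beta(v)$. Now \eqref{eq:slow} follows from \eqref{eq:energy}.

\medskip\noindent\emph{Step 4: completing the square.}
Fix $\eps>0$ and take $R$, $k_c$ and $\rho_c$ from Lemma~\ref{lem:kernels}. From here on $C$ may depend on $\eps$, whereas $C_0$ does not. Write $l_c:=L_ck_c$ and define
\[
\zeta_t:=\int_0^Tk_{\beta_s}(t-s)\,dB_s,\qquad
Y_t:=\int_0^Tl_{\beta_s}(t-s)\,dB_s,\qquad G:=L_\beta\zeta-Y .
\]
By the Burkholder--Davis--Gundy inequality, $\zeta$ satisfies the assumptions of Step~1 for $T\ge R$. Expanding $Q_\beta(v-\zeta)$ in \eqref{eq:J} yields
\begin{equation}\label{eq:square}
J_T(b_T,v)=\frac12\E\langle\zeta,Y\rangle+\E\langle v,A-Y\rangle+\E\bigl\langle\tfrac12\zeta-v,G\bigr\rangle-\E[Q_\beta(v-\zeta)] .
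\end{equation}
By \eqref{eq:stoch}, $-\E[Q_\beta(v-\zeta)]\le o(T)$. For the first term, It\^o's isometry and Lemma~\ref{lem:kernels} give
\begin{equation}\label{eq:first}
\frac12\E\langle\zeta,Y\rangle=\E\int_0^TQ_c(k_c)\big|_{c=\beta_s}\,ds\le\int_0^T\sup_x\Psi(b_T(s,x))\,ds+\eps T .
\end{equation}

For the second term, consider the $L^2(\R)$-valued stochastic integral $P:=\int_0^T\rho_{\beta_s}(\cdot-s)\,dB_s$, which satisfies $\E\|P\|^2\le\eps^2T$. The operator $\Lambda$ is bounded and commutes with translations. Hence, for almost every $t$,
\[
A_t-Y_t-(\Lambda P)_t=\int_0^T\bigl(\beta_s\chi-l_{\beta_s}-\Lambda\rho_{\beta_s}\bigr)(t-s)\,dB_s .
\]
By Lemma~\ref{lem:kernels} the integrand vanishes for $s<t$, so this variable is orthogonal to $v_t$. Using \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:second}
\E\langle v,A-Y\rangle=\E\langle\Lambda v,P\rangle\le\eps\sqrt{C_0}\,T .
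\end{equation}

It remains to show that the third term in \eqref{eq:square} is $o(T)$. Put $t':=t-R-1$. The stochastic Fubini theorem gives
\[
G_t=\int_{t-1}^{t+1}\left(\gamma_{r\wedge t}\,\zeta_r-\int_0^T\gamma_sk_{\beta_s}(r-s)\,dB_s\right)dr .
\]
Only times $s\in[t',t+1]$ contribute, and $\gamma_{t'}$ is $\G_{t'}$-measurable. Therefore $G=G^1-G^2$, where
\[
G^1_t:=\int_{t-1}^{t+1}(\gamma_{r\wedge t}-\gamma_{t'})\zeta_r\,dr,\qquad
G^2_t:=\int_{t-1}^{t+1}\int_0^T(\gamma_s-\gamma_{t'})k_{\beta_s}(r-s)\,dB_s\,dr .
\]
By \eqref{eq:slow}, the boundedness of $\gamma$, the fourth moment bound on $\zeta$ and the Cauchy--Schwarz inequality,
\[
\Theta:=\E\iint_{|r-t|<1}|\gamma_{r\wedge t}-\gamma_{t'}|\,\zeta_r^2\,dr\,dt=o(T).
\]
Hence $\E\|G^1\|^2\le C\Theta=o(T)$. It\^o's isometry and \eqref{eq:slow} give $\E\|G^2\|^2=o(T)$. Since $\E\|\zeta\|^2\le CT$, we get $\E\langle\zeta,G\rangle=o(T)$.

The pairing with $v$ needs more care, because \eqref{eq:energy} does not bound $\E\|v\|^2$ by a multiple of $T$. For $G^2$ we use $\E[G^2_t\mid\G_{t'}]=0$. With \eqref{eq:shift} and \eqref{eq:energy}, this gives
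\[
|\E\langle v,G^2\rangle|=|\E\langle v-v_{\cdot-R-1},G^2\rangle|\le C\bigl(\E[\D(v)]\,\E\|G^2\|^2\bigr)^{1/2}=o(T).
\]
For $G^1$ we use $|\gamma_{r\wedge t}-\gamma_{t'}|\le\gamma_{r\wedge t}+\gamma_{t'}$ and the second inequality in \eqref{eq:shift}:
\[
|\E\langle v,G^1\rangle|\le\Theta^{1/2}\left(\E\iint_{|r-t|<1}(\gamma_{r\wedge t}+\gamma_{t'})v_t^2\,dr\,dt\right)^{1/2}
\le C\bigl(\Theta\,\E[\En_\beta(v)]\bigr)^{1/2}=o(T).
\]

Inserting these estimates, \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:square}, we arrive at
\[
\sup_vJ_T(b_T,v)\le\int_0^T\sup_x\Psi(b_T(s,x))\,ds+\eps\bigl(1+\sqrt{C_0}\bigr)T+o(T).
\]
Since $\eps$ is arbitrary, \eqref{eq:upper} follows. This proves Proposition~\ref{prop:upper}, and with it Theorem~\ref{thm:main} and Corollary~\ref{cor:hedge}.\qed

\begin{thebibliography}{99}
\bibitem{BD} P.~Bank and Y.~Dolinsky, A note on utility indifference pricing with delayed information, \emph{SIAM J. Financial Math.} 12 (2021); arXiv:2011.05023.
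\bibitem{BG} N.~Barashkov and M.~Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020), 3339--3415.
\bibitem{BGR} B.~Bercu, F.~Gamboa and A.~Rouault, Large deviations for quadratic forms of stationary Gaussian processes, \emph{Stochastic Process. Appl.} 71 (1997), 75--90.
\bibitem{BoueDupuis} M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.
\bibitem{BrycDembo} W.~Bryc and A.~Dembo, Large deviations for quadratic functionals of Gaussian processes, \emph{J. Theoret. Probab.} 10 (1997), 307--332.
\bibitem{Dol} Y.~Dolinsky, Exponential asymptotics for Brownian stochastic integrals with delayed information, arXiv:2611.35725 (2026).
\bibitem{DolGrid} Y.~Dolinsky, Scaling limits for the discretization of the martingale representation theorem, arXiv:2606.11393 (2026).
\bibitem{Kac} M.~Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, \emph{Duke Math. J.} 21 (1954), 501--509.
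\bibitem{Lehec} J.~Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899; arXiv:1006.3028.
\bibitem{OShea} R.~P.~O'Shea, An improved frequency time domain stability criterion for autonomous continuous systems, \emph{IEEE Trans. Automat. Control} 12 (1967), 725--731.
\bibitem{Spitzer} F.~Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.
\bibitem{ZF} G.~Zames and P.~L.~Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968), 89--108.
\end{thebibliography}
\end{document}
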